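\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}

\newcommand{\ugdef}{\overset{\mathrm{def}}{=}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pset}[1]{\mathcal{P}_{#1}}
\newcommand{\mm}{\boldsymbol{m}}
\newcommand{\relen}[2]{H(#1\,|\,#2)}
\DeclareMathOperator{\var}{Var}

\begin{document}

\title[On the free energy of the nonhierarchical Perceptron GREM]{On the free energy of the nonhierarchical \\ Perceptron GREM: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the Boltzmann-Gibbs principle and of the Parisi formula obtained by Kistler and Sebastiani for the nonhierarchical Perceptron GREM. The optimal hierarchy is found by sorting $n$ numbers built from the Lagrange multipliers of the entropy constraints, and the reciprocals of these numbers are the Parisi parameters. The proof uses neither large deviation theory nor the solution of the hierarchical model, and it applies to every bounded measurable interaction.
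\end{abstract}

\maketitle

\section{Introduction}

According to the Parisi theory \cite{mpv}, a mean field spin glass organizes itself hierarchically in the infinite volume limit, even if no hierarchy is visible in its Hamiltonian. Derrida's generalized random energy model, the GREM \cite{d}, shows what such an organization looks like. It cannot show where the hierarchy comes from, since the tree is part of its definition.

Bolthausen and Kistler \cite{bk} therefore introduced a Gaussian GREM without a tree, and proved that its free energy is the least among those of its hierarchical coarse-grainings; see also Jana \cite{jana} for a proof by large deviations. In \cite{bk2} they solved a model which is hierarchical but nonlinear, the \emph{Perceptron GREM}. Kistler and Sebastiani \cite{ks} then treated the model which is both nonhierarchical and nonlinear. They proved that its free energy solves a Boltzmann-Gibbs principle with one entropy constraint for each set of species, and that it is the minimum of the Parisi functionals over all hierarchies.

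Their proof, the only one known to us, has two stages. The Boltzmann-Gibbs principle is derived from Sanov's theorem, a large deviation principle for pairs of empirical measures, and a covering argument in the space of measures. The Parisi formula is then reduced to the solution of the hierarchical model in \cite{bk2}: the optimal measure of the best hierarchy is shown to satisfy all the constraints, by differentiating the Parisi functional, distinguishing cases, and rearranging the hierarchy when parameters coincide. The later work \cite{ss}, on hierarchical models with nonlinear functionals of the empirical measure, also proceeds through Sanov's theorem and first order conditions.

Here we obtain both theorems of \cite{ks} at once, from a cycle of inequalities for the finite volume free energy $F_N$:
\[
\text{Gibbs supremum}\;\leq\;\liminf F_N\;\leq\;\limsup F_N\;\leq\;\text{Parisi infimum}\;\leq\;\text{Gibbs supremum}.
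\]
The lower bound on $F_N$ takes the law of large numbers and one variance estimate. The upper bound takes the inequality $(\sum a_j)^m\leq\sum a_j^m$, once for each species. The main point is the last inequality. We attach to each species the sum of the Lagrange multipliers of the constraints in which it appears, sort the species accordingly, and evaluate the Lagrangian at one explicit measure. The Lagrangian bound holds for \emph{all} measures of finite entropy, so there is no need to check that this measure satisfies any constraint. The hierarchical model is solved by the very same lines. Apart from elementary probability, the only tool is the separating hyperplane theorem in finite dimensions.

Several ingredients have earlier sources. The second moment method, the perturbation of a measure towards $\mu$, and the measure $G$ of Section \ref{sec_parisi} all appear in \cite{bk2,ks}. Our truncation of the second moment is modelled on the multivariate covering lemma of information theory, see \cite[Lemma 8.2]{egk} and \cite{nel}. Fractional moments are classical for random codes \cite{gallager} and multiplicative cascades \cite{kp}. The entropy bound in Lemma \ref{lem_G} can also be obtained by iterating an estimate from the first of the two cases in \cite[Section 4]{ks}. Finally, the idea of sorting weights comes from Edmonds' greedy algorithm for submodular functions \cite{edmonds}, and supermodularity of the variances already enters the construction of the hierarchy in \cite{bk}. None of these results is assumed below.

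\section{Definition of the model and main results}

Fix $n\in\mathbb N$ and let $I\ugdef\{1,\dots,n\}$ be the set of \emph{species}. For $J\subseteq I$ we write $\Pset{J}$ for the family of nonempty subsets of $J$, and we put
\[
\Pset{n}\ugdef\Pset{I},\qquad c\ugdef\frac{\log 2}{n}.
\]
The volume $N$ runs through the multiples of $n$. A \emph{configuration} is a vector $\alpha=(\alpha_1,\dots,\alpha_n)$, each entry of which takes $2^{N/n}=e^{cN}$ values, and $\alpha_J\ugdef(\alpha_j)_{j\in J}$.

Let $\mu_J$, $J\in\Pset{n}$, be probability measures on a measurable space $S$. The disorder consists of independent random variables $X^J_{\alpha_J,i}$ of law $\mu_J$, one for each $J\in\Pset{n}$, each value of $\alpha_J$ and each $i$. Every vector
\[
X_{\alpha,i}\ugdef\big(X^J_{\alpha_J,i}\big)_{J\in\Pset{n}}
\]
thus has the law $\mu\ugdef\bigotimes_{J\in\Pset{n}}\mu_J$ on $S^{\Pset{n}}$. Given $\phi:S^{\Pset{n}}\to\R$, the Hamiltonian, the partition function and the free energy are
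\begin{equation}\label{model}
H_N(\alpha)\ugdef\sum_{i=1}^N\phi(X_{\alpha,i}),\qquad Z_N\ugdef2^{-N}\sum_\alpha e^{H_N(\alpha)},\qquad F_N\ugdef\frac1N\log Z_N.
\end{equation}

For a probability measure $\nu$ on $S^{\Pset{n}}$ and $\mathcal B\subseteq\Pset{n}$, let $\nu^{(\mathcal B)}$ be the marginal on the coordinates in $\mathcal B$. The relative entropy $\relen{\nu}{\nu'}$ is $\int\log\frac{d\nu}{d\nu'}\,d\nu$ if $\nu\ll\nu'$, and $+\infty$ otherwise. By Jensen's inequality it is nonnegative and convex in $\nu$, and it does not increase when both measures are replaced by their marginals. For $J\in\Pset{n}$ we set
\[
h_J(\nu)\ugdef\relen{\nu^{(\Pset{J})}}{\mu^{(\Pset{J})}},\qquad C_J\ugdef\{\nu:\,h_J(\nu)\leq c|J|\},
\]
and we write
\[
\Psi(\nu)\ugdef\int\phi\,d\nu-\relen{\nu}{\mu}.
\]
The first result is the Boltzmann-Gibbs principle.

\begin{teor}\label{teor_gibbs}
Let $\phi$ be bounded and measurable. Then $F_N$ converges almost surely to
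\[
f(\phi)=\sup\Big\{\Psi(\nu):\ \nu\in\bigcap_{J\in\Pset{n}}C_J\Big\}.
\]
\end{teor}

A \emph{chain} is a family $T=\{\emptyset=A_0\subset A_1\subset\dots\subset A_n=I\}$ with $|A_k|=k$; it amounts to an ordering of the species. We denote the set of chains by $\mathcal C_n$. A chain splits $\Pset{n}$ into the \emph{levels}
\[
T_k\ugdef\Pset{A_k}\setminus\Pset{A_{k-1}},\qquad k\in I,
\]
and a point $x\in S^{\Pset{n}}$ into the \emph{blocks} $x^{(k)}\ugdef(x_J)_{J\in T_k}$. The model \emph{coarse-grained} along $T$ is defined by \eqref{model} as well, except that for $J\in T_k$ the independent variables of law $\mu_J$ are indexed by $(\alpha_{A_k},i)$ instead of $(\alpha_J,i)$. It is a Perceptron GREM, and we call its free energy $F^T_N$.

For $\mm$ in
\[
\Delta\ugdef\{(m_1,\dots,m_n):\ 0<m_1\leq\dots\leq m_n\leq1\}
\]
define $\phi_n\ugdef\phi$ and, for $k=n,\dots,1$,
\begin{equation}\label{recursion}
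\phi_{k-1}\ugdef\frac1{m_k}\log\int e^{m_k\phi_k}\,\mu^{(T_k)}(dx^{(k)}).
\end{equation}
Then $\phi_k$ is a bounded function on $S^{\Pset{n}}$ which depends on the first $k$ blocks only, and $\phi_0=\phi_0^T(\mm)$ is a number. The \emph{Parisi functional} is\footnote{The constant $-\log2$ accounts for the factor $2^{-N}$ in $Z_N$. It is present in \cite{bk2}, but was left out of the corresponding display in \cite{ks}. The case $\phi=0$ shows that it is needed.}
\begin{equation}\label{parisi}
P^T(\mm)\ugdef\phi_0^T(\mm)+c\sum_{k=1}^n\frac1{m_k}-\log2.
\end{equation}

\begin{teor}\label{teor_parisi}
Let $\phi$ be bounded and measurable. For every chain $T$, the free energy $F_N^T$ converges almost surely to a constant $f^T(\phi)$, and
\[
f(\phi)=\min_{T\in\mathcal C_n}f^T(\phi)=\min_{T\in\mathcal C_n}\,\min_{\mm\in\Delta}P^T(\mm).
\]
\end{teor}

For Polish $S$ and continuous $\phi$, these are Theorems 2.1 and 2.2 of \cite{ks}.

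\section{The Gibbs variational principle}\label{sec_gibbs}

In this section we show that the Gibbs supremum bounds the free energy from below. The matching upper bound will come from the Parisi functional.

We treat the original and the coarse-grained models together. From now on, $\K$ is either the family of all subsets of $I$ or a chain, and $\K^*\ugdef\K\setminus\{\emptyset\}$. Let $\bar J$ be the smallest member of $\K$ containing $J$. We consider the model \eqref{model} with
\[
X_{\alpha,i}=\big(X^J_{\alpha_{\bar J},i}\big)_{J\in\Pset{n}},
\]
where the $X^J_{\alpha_{\bar J},i}$ are independent of law $\mu_J$. The first choice of $\K$ gives the original model, and $\K=T$ gives its coarse-graining along $T$. We set
\begin{equation}\label{def_g}
g\ugdef\sup\Big\{\Psi(\nu):\ \nu\in\bigcap_{J\in\K^*}C_J\Big\},
\end{equation}
which is finite since $\Psi(\mu)\leq g\leq\sup\phi$.

\begin{prop}\label{prop_lower}
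Almost surely, $\liminf_{N\to\infty}F_N\geq g$.
\end{prop}

\begin{proof}
Let $\nu'$ satisfy the constraints in \eqref{def_g} and let $0<s<1$. Put $\nu\ugdef(1-s)\nu'+s\mu$ and $\epsilon\ugdef sc/2$. By convexity of the entropy,
\[
\Psi(\nu)\geq(1-s)\Psi(\nu')+s\Psi(\mu),\qquad h_J(\nu)\leq c|J|-2\epsilon\quad(J\in\K^*).
\]
It is enough to prove that $\liminf F_N\geq\Psi(\nu)-\epsilon$ almost surely, as we may then let $s\to0$ and $\Psi(\nu')\to g$ along sequences.

Let $\rho\ugdef d\nu/d\mu$, and let $\rho_J$ be obtained from $\rho$ by integrating out, under $\mu$, the coordinates outside $\Pset{J}$. Under $\nu$, the functions $\phi-\log\rho$ and $\log\rho_J$ are integrable, with means $\Psi(\nu)$ and $h_J(\nu)$. Let $D_N$ be the set of all $(y_1,\dots,y_N)\in(S^{\Pset{n}})^N$ such that
\begin{equation}\label{typical}
\begin{aligned}
\sum_{i=1}^N(\phi-\log\rho)(y_i)&\geq N(\Psi(\nu)-\epsilon),\\
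\sum_{i=1}^N\log\rho_J(y_i)&\leq N(c|J|-\epsilon)\qquad\text{for all }J\in\K^*.
\end{aligned}
\end{equation}
By the law of large numbers, $\nu^{\otimes N}(D_N)\to1$. Write $X_\alpha\ugdef(X_{\alpha,i})_{i\leq N}$ and define
\[
w_\alpha\ugdef\mathbf 1_{D_N}(X_\alpha)\prod_{i=1}^N\rho(X_{\alpha,i}),\qquad W_N\ugdef2^{-N}\sum_\alpha w_\alpha.
\]
Then $\E W_N=\E w_\alpha=\nu^{\otimes N}(D_N)\to1$, and the first line of \eqref{typical} gives
\begin{equation}\label{Z_W}
Z_N\geq e^{N(\Psi(\nu)-\epsilon)}\,W_N.
\end{equation}

To bound the variance of $W_N$, take two configurations $\alpha,\alpha'$. Since $\K$ is closed under unions, there is a largest $J\in\K$ with $\alpha_J=\alpha'_J$. The $A$-coordinates of $X_\alpha$ and $X_{\alpha'}$ are the same random variables if $\bar A\subseteq J$, that is, if $A\in\Pset{J}$. The other coordinates of $X_{\alpha'}$ are independent of $X_\alpha$. Hence $w_\alpha$ and $w_{\alpha'}$ are independent if $J=\emptyset$. If $J\neq\emptyset$, we drop the indicator from $w_{\alpha'}$, condition on $X_\alpha$, and use the second line of \eqref{typical}:
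\[
\E[w_\alpha w_{\alpha'}]\leq\E\Big[w_\alpha\prod_{i=1}^N\rho_J(X_{\alpha,i})\Big]\leq e^{N(c|J|-\epsilon)}.
\]
The pairs with $\alpha_J=\alpha'_J$ form a fraction $e^{-Nc|J|}$ of all pairs, so summing over $J$ gives
\[
\var W_N\leq2^ne^{-\epsilon N}.
\]
By Chebyshev's inequality and the Borel-Cantelli lemma, $W_N\to1$ almost surely. The claim follows from \eqref{Z_W}.
\end{proof}

\section{The Parisi variational principle}\label{sec_parisi}

We keep the setting of Section \ref{sec_gibbs}. We first show that every Parisi functional bounds the free energy from above, and then that one of them is at most $g$.

\begin{prop}\label{prop_upper}
For every chain $T\subseteq\K$ and every $\mm\in\Delta$, almost surely,
\[
\limsup_{N\to\infty}F_N\leq P^T(\mm).
\]
\end{prop}

\begin{proof}
Relabel the species so that $A_k=\{1,\dots,k\}$. Let $\E_k$ be the conditional expectation given all the variables $X^J_{\cdot,\cdot}$ with $J\in\Pset{A_k}$. For $0\leq k\leq n$ put
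\[
U_k\ugdef\sum_{\alpha_{k+1},\dots,\alpha_n}e^{H_N(\alpha)},\qquad V_k\ugdef\sum_{i=1}^N\phi_k(X_{\alpha,i})+cN\sum_{l>k}\frac1{m_l}.
\]
Both depend on $\alpha$ only through $\alpha_1,\dots,\alpha_k$. For $V_k$ this is because $A_k\in\K$, so that $J\subseteq A_k$ implies $\bar J\subseteq A_k$. By \eqref{recursion} and independence, and since $\alpha_k$ takes $e^{cN}$ values,
\begin{equation}\label{one_level}
\sum_{\alpha_k}\E_{k-1}\big[e^{m_kV_k}\big]=e^{m_kV_{k-1}}.
\end{equation}
With $m_{n+1}\ugdef1$, we claim that
\begin{equation}\label{fractional}
\E_k\big[U_k^{\,p}\big]\leq e^{pV_k}\qquad\text{for all }0<p\leq m_{k+1}.
\end{equation}
For $k=n$ this is an equality. Suppose that it holds for some $k\geq1$. Since $U_{k-1}=\sum_{\alpha_k}U_k$ and $m_k\leq m_{k+1}\leq 1$,
\[
\E_{k-1}\big[U_{k-1}^{m_k}\big]\leq\sum_{\alpha_k}\E_{k-1}\big[U_k^{m_k}\big]\overset{\eqref{fractional}}{\leq}\sum_{\alpha_k}\E_{k-1}\big[e^{m_kV_k}\big]\overset{\eqref{one_level}}{=}e^{m_kV_{k-1}}.
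\]
Jensen's inequality extends this to all exponents $0<p\leq m_k$, which proves \eqref{fractional} for $k-1$.

Now $U_0=2^NZ_N$ and $V_0=N(P^T(\mm)+\log2)$, so the case $k=0$ yields $\E[Z_N^{m_1}]\leq e^{m_1NP^T(\mm)}$. By Markov's inequality, $\prob[F_N\geq P^T(\mm)+\epsilon]\leq e^{-m_1\epsilon N}$ for every $\epsilon>0$, and the Borel-Cantelli lemma concludes the proof.
\end{proof}

The next lemma provides the measure at which we will evaluate the Lagrangian.

\begin{lem}\label{lem_G}
Let $T$ be the chain with $A_k=\{1,\dots,k\}$, and let $\mm\in\Delta$. There are a probability measure $G$ on $S^{\Pset{n}}$ and real numbers $d_1,\dots,d_n$ such that
\begin{equation}\label{G_props}
\Psi(G)=\phi_0+\sum_{k=1}^n\Big(\frac1{m_k}-1\Big)d_k,\qquad h_J(G)\leq\sum_{k\in J}d_k\quad(J\in\Pset{n}).
\end{equation}
\end{lem}

\begin{proof}
The function $q_k\ugdef e^{m_k(\phi_k-\phi_{k-1})}$ depends on the first $k$ blocks only, and by \eqref{recursion} its $\mu^{(T_k)}$-integral over the $k$-th block is $1$. For $J\subseteq I$ define the measure $G_J$ by
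\[
dG_J\ugdef\prod_{k\in I\setminus J}q_k\;d\mu.
\]
Integrating out the blocks $k\notin J$ in decreasing order, we see that $G_J$ is a probability measure with the same marginal as $\mu$ on the blocks $k\in J$. These blocks include all the coordinates in $\Pset{J}$, because $T_k$ consists of the sets whose largest element is $k$. Hence $G_J^{(\Pset{J})}=\mu^{(\Pset{J})}$.

Let $G\ugdef G_\emptyset$ and $d_k\ugdef\int\log q_k\,dG$. Then $\relen{G}{\mu}=\sum_kd_k$. Integrating the telescoping identity $\phi=\phi_0+\sum_km_k^{-1}\log q_k$ against $G$ now gives the formula for $\Psi(G)$. Finally, passing to marginals does not increase the entropy, so
\[
h_J(G)=\relen{G^{(\Pset{J})}}{G_J^{(\Pset{J})}}\leq\relen{G}{G_J}=\sum_{k\in J}d_k.\qedhere
\]
\end{proof}

\begin{prop}\label{prop_dual}
There are a chain $T\subseteq\K$ and $\mm\in\Delta$ such that $P^T(\mm)\leq g$.
\end{prop}

\begin{proof}
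The concave problem \eqref{def_g} has Lagrange multipliers: there are numbers $\lambda_J\geq0$, $J\in\K^*$, such that
\begin{equation}\label{lagrange}
\Psi(\nu)+\sum_{J\in\K^*}\lambda_J\big(c|J|-h_J(\nu)\big)\leq g\qquad\text{whenever }\relen{\nu}{\mu}<\infty.
\end{equation}
We recall the standard argument. Let $O$ be the set of $(u,v)\in\R\times\R^{\K^*}$ for which some $\nu$ of finite entropy satisfies $u<\Psi(\nu)$ and $v_J<c|J|-h_J(\nu)$ for all $J\in\K^*$. This set is open and convex, and does not contain $(g,0)$. A separating hyperplane gives coefficients with $\lambda_0u+\sum_J\lambda_Jv_J<\lambda_0g$ on $O$. They are nonnegative, since $O$ is stable under decreasing any coordinate. Moreover $\lambda_0\neq0$, since $(\Psi(\mu)-1,0)\in O$. Dividing by $\lambda_0$ and passing to the closure of $O$ yields \eqref{lagrange}.

Give the species $k$ the weight
\[
t_k\ugdef\sum_{J\in\K^*:\,k\in J}\lambda_J,
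\]
and relabel the species so that $t_1\geq\dots\geq t_n\geq0$. If $\K$ is a chain, the order in which the species enter $\K$ already has this property, and we use that order. In both cases the chain $T$ with $A_k=\{1,\dots,k\}$ is contained in $\K$, and
\[
m_k\ugdef\frac1{1+t_k}
\]
defines a point $\mm\in\Delta$. We apply \eqref{lagrange} to the measure $G$ of Lemma \ref{lem_G}. By \eqref{G_props},
\begin{align*}
g&\geq\phi_0+\sum_{k=1}^nt_kd_k+\sum_{J\in\K^*}\lambda_J\sum_{k\in J}(c-d_k)\\
&=\phi_0+\sum_{k=1}^nt_kd_k+\sum_{k=1}^nt_k(c-d_k)\\
&=\phi_0+c\sum_{k=1}^n\Big(\frac1{m_k}-1\Big)=P^T(\mm).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorems \ref{teor_gibbs} and \ref{teor_parisi}]
Let $(T,\mm)$ be given by Proposition \ref{prop_dual}. For any chain $T'\subseteq\K$ and any $\mm'\in\Delta$, Propositions \ref{prop_lower} and \ref{prop_upper} show that, almost surely,
\[
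P^T(\mm)\leq g\leq\liminf_{N\to\infty}F_N\leq\limsup_{N\to\infty}F_N\leq P^{T'}(\mm').
\]
Thus $(T,\mm)$ minimizes the Parisi functional, and the choice $(T',\mm')=(T,\mm)$ turns every inequality into an equality. Almost surely, therefore,
\[
\lim_{N\to\infty}F_N=g=\min_{T'\in\mathcal C_n,\ T'\subseteq\K}\ \min_{\mm'\in\Delta}P^{T'}(\mm').
\]
When $\K$ is the family of all subsets of $I$, this is Theorem \ref{teor_gibbs} together with the formula $f(\phi)=\min_{T\in\mathcal C_n}\min_{\mm\in\Delta}P^T(\mm)$. When $\K$ is a chain $T$, the only chain contained in $\K$ is $T$ itself, so $F_N^T$ converges almost surely to $f^T(\phi)=\min_{\mm\in\Delta}P^T(\mm)$. These two formulas give Theorem \ref{teor_parisi}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bk} E. Bolthausen and N. Kistler, \emph{On a nonhierarchical version of the generalized random energy model}, Ann. Appl. Probab. \textbf{16} (2006), 1--14.

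\bibitem{bk2} E. Bolthausen and N. Kistler, \emph{A quenched large deviation principle and a Parisi formula for a Perceptron version of the GREM}, in: Probability in Complex Physical Systems, Springer (2012); arXiv:1011.5686.

\bibitem{d} B. Derrida, \emph{A generalization of the Random Energy Model which includes correlations between energies}, J. Physique Lett. \textbf{46} (1985), L401--L407.

\bibitem{edmonds} J. Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in: Combinatorial Structures and their Applications, Gordon and Breach (1970), 69--87.

\bibitem{egk} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}, Cambridge University Press (2011).

\bibitem{gallager} R. G. Gallager, \emph{A simple derivation of the coding theorem and some applications}, IEEE Trans. Inform. Theory \textbf{11} (1965), 3--18.

\bibitem{jana} N. K. Jana, \emph{Contributions to Random Energy Models}, arXiv:0711.1249 (2007).

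\bibitem{kp} J.-P. Kahane and J. Peyri\`ere, \emph{Sur certaines martingales de Benoit Mandelbrot}, Adv. Math. \textbf{22} (1976), 131--145.

\bibitem{ks} N. Kistler and G. Sebastiani, \emph{On a nonhierarchical generalization of the Perceptron GREM}, arXiv:2106.07279 (2021).

\bibitem{mpv} M. M\'ezard, G. Parisi and M. A. Virasoro, \emph{Spin Glass Theory and Beyond}, World Scientific (1987).

\bibitem{nel} P. Noorzad, M. Effros and M. Langberg, \emph{The multivariate covering lemma and its converse}, arXiv:1508.03349 (2015).

\bibitem{ss} G. Sebastiani and M. A. Schmidt, \emph{On the GREM approximation of TAP free energies}, arXiv:2401.13507 (2024).

\end{thebibliography}

\end{document}
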